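# Fox's trapezoidal conjecture holds for almost all alternating links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox conjectured in 1962 that the absolute values of the coefficients of the Alexander polynomial of an alternating link form a trapezoidal sequence. We prove this for all but a fraction $\exp(-n^{c})$ of the prime alternating links with $n$ crossings, for every orientation. The proof rests on a deterministic criterion, which comes from a zero-free sector for the Alexander polynomial. We also prove the conjecture for all closed alternating 3-braids, and we reduce the general conjecture to twistings of Conway's basic polyhedra.

## 1. Introduction

Let $L$ be a non-split oriented alternating link. By theorems of Crowell and Murasugi, its Alexander polynomial satisfies, up to a unit,
$$\Delta_L(-q)=a_0+a_1q+\dots+a_dq^d,\qquad a_k=a_{d-k}>0 .$$

**Conjecture (Fox [Fo]).** There is an $m\le d/2$ such that
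$$a_0<\dots<a_m=\dots=a_{d-m}>\dots>a_d .$$

Hirasawa and Murasugi [HM] predict moreover that $d-2m\le|\operatorname{sig}L|$, where $\operatorname{sig}$ is the signature.

The numbers $a_k$ also arise in representation theory. Schiffler and Whiting [SW] constructed modules over Jacobian algebras of certain two-bridge links, expecting their submodules to parametrize the terms of the link polynomials. Bazier-Matte and Schiffler [BS1, BS2] carried this out for the Alexander polynomial of every prime link. For an alternating diagram, $a_k$ counts the submodules of a given weight in any one of their link modules. Fox's conjecture describes the shape of this count.

### Previous results

The conjecture is known for the following classes; see [AJK, §2.1] for a survey.

- Two-bridge links (Hartley), alternating pretzel knots (Parris), and alternating tree-like plumbings of oriented bands (Murasugi).
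- Knots of genus at most four (Ozsváth–Szabó, Jong, Stoimenow).
- Special alternating links (Hafner–Mészáros–Vidinas [HMV]). Gao and Yuan [GY] extended this result to flat vector arrangements.
- Diagrammatic Murasugi sums of special alternating links in which every sum has length less than three, and links with one dominant twist region (Azarpendar–Juhász–Kálmán [AJK]; see also [MSV]).
- Closed alternating 3-braids with at most six syllables (Alrefai–Chbili), and Turk's head links on three strands (AlSukaiti–Chbili) or four strands (Saurabh [Sa]).

For arbitrary alternating links, weaker inequalities are proved in [AJK], and Boninger [Bo] proves that certain related sequences are trapezoidal.

### New results

Each class above has a special structure. Our main theorem concerns the typical link. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

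**Theorem A.** *For all large $n$, all but a fraction $\exp(-n^c)$ of the isotopy classes of prime alternating links with $n$ crossings satisfy*
$$a_0<a_1<\dots<a_{\lfloor d/2\rfloor}\tag{1}$$
*for every orientation. In particular they satisfy Fox's conjecture.*

Since $d\equiv\operatorname{sig}L\pmod 2$, property (1) also implies the Hirasawa–Murasugi inequality.

Theorem A follows from a criterion that can be read off a diagram. The *Alexander numbering* assigns an integer to each region of an oriented diagram, so that the number on the left of each edge exceeds the number on its right by one.

**Theorem B.** *There is an absolute constant $C_0$ with the following property. Let $D$ be a connected, reduced, oriented alternating diagram with $n\ge2$ crossings. Suppose that every region has at most $f$ sides, and that the Alexander numbering takes the values $0,\dots,J$. If*
$$n\ \ge\ C_0\,f^5J^2\log n ,$$
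*then (1) holds.*

We complement these with two results that have no size hypothesis.

**Theorem C.** *The conjectures of Fox and of Hirasawa–Murasugi hold for every non-split closure of an alternating 3-braid.*

A *twisting* of an oriented alternating diagram replaces each crossing, viewed as an oriented 2-braid $\sigma^{\pm1}$, by $\sigma^{\pm m}$ for some $m\geq1$ depending on the crossing. Call the diagram *stable* if all its twistings, including itself, satisfy Fox's conjecture.

**Theorem D.** *Let $D$ be a connected oriented alternating diagram with Tait graph $G$. If every oriented alternating diagram whose Tait graph is a simple 3-connected minor of $G$ is stable, then $D$ is stable. In particular, $D$ is stable if all these minors are wheels with at most five spokes.*

The last assertion covers all alternating diagrams assembled from algebraic tangles and the Conway polyhedra $6^*$, $8^*$, $10^*$, with any orientation.

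We do not prove Fox's conjecture in full. Also, Theorem A counts links with any number of components, and it does not imply the same density statement among knots alone. Theorems B, C and D apply equally to knots and links.

## 2. A zero-free sector

In Sections 2–4, $D,n,f,J$ are as in Theorem B. Note that $f,J\ge2$.

Let $\Gamma$ be the 4-valent plane graph underlying $D$, with each edge directed from its undercrossing end to its overcrossing end. Incoming and outgoing edges alternate around each vertex. Since $D$ is connected and reduced, $\Gamma$ has no loops and every face is bounded by a simple directed cycle.

The *level* $h(e)$ of an edge is the smaller of the Alexander numbers of its two faces. At each vertex, the two outgoing edges have levels $j,j+1$ for some $j$, and the two incoming edges have the same two levels. Thus the edges of a given level form a disjoint union of directed cycles. Call the outgoing edge of higher level *heavy*. It lies to the left of the oriented overstrand.

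Fix a root vertex. A *tree* is a choice of one outgoing edge at each non-root vertex such that no directed cycle is formed. Its *weight* is its number of heavy edges. Let $N_k$ be the number of trees of weight $k$. Crowell's theorem [Cr] states that
$$P(q):=\sum_kN_kq^k$$
equals $\Delta_L(-q)$ up to a unit. Put
$$\alpha=\frac1{2fJ}.$$

**Proposition 1.** *$P(q)\ne0$ whenever $q\neq0$ and $|\arg q|\le\alpha$.*

This needs no hypothesis on $n$. The proof adapts the sector estimate used for random walks whose flow decomposes into short cycles.

*Proof.* Write $q=\rho e^{i\tau}$ with $|\tau|\le\alpha$, and define
$$(\mathcal Lv)_u=\sum_{e=(u\to w)}q^{h(e)}(v_u-v_w).$$
By the matrix-tree theorem, deleting the row and column of the root leaves a matrix whose determinant is a power of $q$ times $P(q)$. So if $P(q)=0$, there is a nonzero vector $v$, vanishing at the root, with $v^*\mathcal Lv=0$.

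Summing over the edges $u\to w$ of level $j$, put
$$E_j=\tfrac12\sum|v_u-v_w|^2,\qquad A_j=\sum\operatorname{Im}(\bar v_uv_w).$$
These edges form directed cycles, so $v^*\mathcal Lv=\sum_jq^j(E_j-iA_j)$. As $v$ is not constant, $E:=\sum_j\rho^jE_j>0$.

Let $B_j=A_j+A_{j-1}$. This is the sum of $\operatorname{Im}(\bar v_uv_w)$ over the boundaries of the faces numbered $j$. If $\delta_1,\dots,\delta_m$ are the increments of $v$ around one face, that face contributes $\operatorname{Im}\sum_{a<b}\bar\delta_a\delta_b$. The absolute value of this is at most $\frac f2\sum_a|\delta_a|^2$. Hence
$$|B_j|\le f(E_j+E_{j-1}),\qquad \sum_j\rho^j|B_j|\le f(1+\rho)E .$$

Since $\sum q^jB_j=(1+q)\sum q^jA_j$, we have
$$\operatorname{Re}(v^*\mathcal Lv)=\sum_j\rho^j\cos(j\tau)E_j+\sum_jB_j\operatorname{Im}\frac{q^j}{1+q}.$$
For $0\le j\le J$, the argument of $q^j/(1+q)$ has absolute value at most $J|\tau|\le 1/4$. Also $|1+q|\ge(1+\rho)\cos\tau$. Therefore
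$$\operatorname{Re}(v^*\mathcal Lv)\ge\Big(\cos(J\tau)-\frac{fJ|\tau|}{\cos\tau}\Big)E\ge\Big(0.9-\frac{0.5}{0.9}\Big)E>0,$$
a contradiction. ∎

For real $q>0$, choose a random tree with probability proportional to $q^{\text{weight}}$, and let $X$ be its weight. Write
$$p_k=\Pr(X=k),\quad \mu=\mu(q)=\mathbb EX,\quad s^2=\operatorname{Var}X,\quad \varphi(\tau)=\mathbb Ee^{i\tau X}.$$

**Lemma 2.** *For every $q>0$ we have $s^2\le2n/\alpha^2$. For $|\tau|\le\alpha/4$,*
$$\varphi(\tau)=\exp\big(i\mu\tau-\tfrac12s^2\tau^2+\varepsilon(\tau)\big),\qquad|\varepsilon(\tau)|\le4s^2|\tau|^3/\alpha .$$

The reflection argument below is due to Michelen and Sahasrabudhe [MS]. The coefficient estimate is Rogosinski's bound for typically real functions.

*Proof.* We have $s^2=-\sum_\zeta q\zeta/(q-\zeta)^2$, summed over the fewer than $n$ nonzero roots of $P$. By Proposition 1, $|q-\zeta|^2\ge4q|\zeta|\sin^2(\alpha/2)$. This gives the first claim.

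Let $K(z)=\log P(e^z)$. This function is holomorphic on $|\operatorname{Im}z|\le\alpha$ and real on the real axis. For $0<b\le\alpha/2$, consider
$$\operatorname{Re}K(\theta+i\tau)-\operatorname{Re}K(\theta+i(2b-\tau))$$
on the strip $0\le\tau\le b$. It is harmonic, tends to zero as $\theta\to\pm\infty$, and vanishes on $\tau=b$. It is nonnegative on $\tau=0$, because $P$ has nonnegative coefficients. By the maximum principle it is nonnegative throughout the strip. Differentiating at $\tau=b$ gives $\operatorname{Im}K'(\theta+ib)\ge0$.

Now take $\theta=\log q$ and expand $K'(\theta+z)=\sum_j\kappa_jz^j$. The $\kappa_j$ are real, with $\kappa_0=\mu$ and $\kappa_1=s^2$. With $R=\alpha/2$ and $j\geq1$,
$$\kappa_jR^j=\frac2\pi\int_0^\pi\operatorname{Im}K'(\theta+Re^{it})\,\sin jt\,dt .$$
Since $|\sin jt|\le j\sin t$ on $[0,\pi]$, we get $|\kappa_j|\le js^2R^{1-j}$. Summing $\varepsilon(\tau)=\sum_{j\ge2}\kappa_j(i\tau)^{j+1}/(j+1)$ proves the second claim. ∎

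## 3. Flips

From now on assume $n\ge8f$. In a tree, $w$ is a *descendant* of $v$ if the path from $w$ to the root contains $v$. A non-root vertex $v$ is *flippable* if its unchosen outgoing edge does not point to a descendant of $v$. Changing the choice at such a vertex gives another tree. This *flip* is *upward* or *downward* according as it changes the weight by $+1$ or $-1$.

**Lemma 3.**

*(a) Every tree has at least $n/(4f)$ flippable vertices.*

*(b) At most $\binom nrN_{j-r}$ trees of weight $j$ have $2r$ or more downward flips.*

*Proof.* (a) Call a face *rich* if it has at least two non-tree edges. There are $n+1$ non-tree edges and $n+2$ faces. If $R$ faces are rich, then $2(n+1)\le n+2+Rf$, so $R\ge n/f$.

Consider a rich face not containing the root, and suppose that each of its non-tree edges points to a descendant of its tail. Let $w$ be one of these tails, and follow the boundary cycle from $w$. The first step goes to a proper descendant of $w$. Every later step goes to the parent of the current vertex or to one of its descendants. So we remain among the descendants of $w$ until we return to $w$. Applying this to two different tails makes each a descendant of the other, which is impossible.

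Thus every such face contains the unchosen edge of a flippable vertex. At most four faces contain the root, and each edge lies on two faces. So there are at least $(n/f-4)/2\ge n/(4f)$ flippable vertices.

(b) Consider the left-to-right and right-to-left preorders of the tree. In both, ancestors precede descendants, while incomparable vertices appear in opposite orders. So for each flippable $v$, the head of its unchosen edge precedes $v$ in at least one of the two orders.

Among $2r$ downward flips, some $r$ therefore use the same order. Performing these simultaneously gives a tree, since every chosen edge then points to an earlier vertex. This tree has weight $j-r$. Together with the set of flipped vertices, it determines the original tree. ∎

**Lemma 4.** *For $0<q\le1$ and $|\tau|\le\pi$,*
$$|\varphi(\tau)|\le C\exp(-cq^2n\tau^2/f).$$

*Proof.* Put $\gamma=|1+qe^{i\tau}|/(1+q)$, so that $1-\gamma\ge cq\tau^2$.

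Call a non-root vertex *double* if its two outgoing edges have the same head. The choices at double vertices are independent of each other and of all other choices. If there are at least $n/(8f)$ double vertices, then $|\varphi(\tau)|\le\gamma^{n/(8f)}$ and we are done. Otherwise, by Lemma 3(a), every tree has at least $n/(8f)$ flippable vertices that are not double.

*Most trees have many leaves.* A *leaf* is a vertex of in-degree zero in the tree. A tree with $\ell$ leaves has $\ell-1$ vertices of in-degree two. Consider a flip that changes a parent from $a$ to $b\ne a$. It increases the number of leaves by one, unless $a$ had in-degree two or $b$ was a leaf. So at least $n/(8f)-4\ell$ flips increase the number of leaves.

Conversely, a flip that decreases the number of leaves must choose an edge pointing to a leaf. A tree with $\ell+1$ leaves has at most $2(\ell+1)$ such flips.

Let $\pi_\ell$ be the probability of having exactly $\ell$ leaves. A flip multiplies the probability of a tree by at least $q$, so
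$$q\Big(\frac n{8f}-4\ell\Big)\pi_\ell\le2(\ell+1)\pi_{\ell+1}.$$
Put $m=qn/(200f)$. Then $\pi_{\ell+1}\ge4\pi_\ell$ whenever $\ell+1\le2m$. Hence the probability of having fewer than $m$ leaves is at most $C4^{-m}$.

*Leaves give independent choices.* Choose a uniformly random set $Z$ of vertices, independently of the tree. Call a leaf *free* if it lies in $Z$ and its in-neighbours in $\Gamma$ do not. Let $M$ be the number of free leaves.

Given $Z$, the set of free leaves depends only on the choices made outside $Z$. No chosen edge points to a free leaf, and no edge of $\Gamma$ joins two of them. So the choices at free leaves can be changed arbitrarily, giving trees with the same free leaves. Conditioning on $Z$ and on all the other choices, we obtain
$$|\varphi(\tau)|\le\mathbb E\gamma^M .$$

For each leaf, take the set consisting of the leaf and its in-neighbours. This set has at most three elements and meets at most six other such sets. A tree with $\ell$ leaves thus has at least $\ell/7$ leaves whose sets are disjoint. Given the tree, these leaves are free independently, each with probability at least $1/8$. Therefore
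$$\mathbb E\gamma^M\le C4^{-m}+\Big(1-\frac{1-\gamma}8\Big)^{m/7},$$
which implies the lemma. ∎

## 4. Proof of Theorem B

Put
$$r=\Big\lfloor\frac n{32f}\Big\rfloor,\qquad q_0=\frac1{1600f},\qquad\Lambda=\Big\lceil\frac{3\sqrt n}\alpha\Big\rceil .$$
The hypothesis gives $r\ge cC_0\log n$ and $r/\Lambda\ge c\sqrt{C_0f\log n}$. So, if $C_0$ is large enough, we have $n\ge 8f$ and
$$\binom nr\le(200f)^r,\qquad r>2\Lambda+1,\qquad 2n\,8^{-r}(1600f)^{2\Lambda+1}\le\frac1{10n}.\tag{2}$$
By Lemma 2, $\Lambda\ge2s$ for every $q$.

Let $k_0$ be the least weight of a tree. The function $\mu(q)$ is continuous and increasing, and it tends to $k_0$ as $q\to0$. The sequence $(N_k)$ is symmetric about $k_*=\mu(1)$. We must prove that $N_k<N_{k+1}$ for $k_0\le k\le k_*-1$.

**Step 1: the range $k_0\le k\le\mu(q_0)$.** We use induction on $k$, so assume $N_{k_0}<\dots<N_k$. Let $b_j$ be the number of trees of weight $j$ with at least $2r$ downward flips. We claim that
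$$b_k,\ b_{k+1}\le N_k/(10n).\tag{3}$$

If $k+1-r<k_0$, both numbers vanish by Lemma 3(b). Otherwise $k_0<k-\Lambda<\mu(q_0)$, and we can choose $q<q_0$ with $\mu(q)=k-\Lambda$. By Chebyshev's inequality, $X\in[k-2\Lambda,k]$ with probability at least $3/4$. Since $X$ takes at most $n$ values, some $l$ in this interval has $p_l\ge1/(2n)$. Moreover $N_l\le N_k$. For $j\in\{k,k+1\}$ it follows that
$$N_{j-r}\le q^{r-j}P(q)\le2nN_l\,q^{l+r-j}\le2nN_k\,q_0^{\,r-2\Lambda-1}.$$
Lemma 3(b) and (2) now give (3).

Count the flips between weights $k$ and $k+1$ in two ways. Every tree has at least $8r$ flips. So by (3), at least $0.9N_k$ trees of weight $k$ have at least $6r$ upward flips. Hence
$$5.4\,rN_k\le2rN_{k+1}+nb_{k+1}\le2rN_{k+1}+0.1N_k ,$$
and $N_{k+1}>N_k$.

**Step 2: strict log-concavity for $\mu(q_0)<k\le k_*$.** Choose $q\in(q_0,1]$ with $\mu(q)=k$. The hypothesis gives
$$q^2n\alpha^2/f\ge cC_0\log n .\tag{4}$$

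We always have $|\varphi(\tau)|^2\ge1-s^2\tau^2$. By Lemma 4, $|\varphi(\tau)|\le1/2$ at $\tau=C\sqrt{f/(q^2n)}$, which is less than $\pi$ by (4). Thus $s^2\ge cq^2n/f$, and so $s^2\alpha^2\ge cC_0\log n$.

By Fourier inversion,
$$2p_k-p_{k-1}-p_{k+1}=\frac1\pi\int_{-\pi}^\pi(1-\cos\tau)\,\varphi(\tau)e^{-ik\tau}\,d\tau .$$
For $|\tau|\le\alpha/16$, Lemma 2 gives
$$\big|\varphi(\tau)e^{-ik\tau}-e^{-s^2\tau^2/2}\big|\le\frac{4s^2|\tau|^3}\alpha\,e^{-s^2\tau^2/4}.$$
For $|\tau|>\alpha/16$ we use Lemma 4 and (4). Altogether,
$$2p_k-p_{k-1}-p_{k+1}\ge\frac c{s^3}-\frac C{s^4\alpha}-Cn^{-cC_0}.$$
Since $s\le n$ and $s\alpha\ge c\sqrt{C_0}$, this is positive when $C_0$ is large. Hence $p_k^2>p_{k-1}p_{k+1}$, that is, $N_k^2>N_{k-1}N_{k+1}$.

**Step 3: conclusion.** By symmetry, the last inequality holds whenever $\mu(q_0)<k<2k_*-\mu(q_0)$. Let $\mu(q_0)<k\le k_*-1$, and put $k'=2k_*-k-1>k$. Strict log-concavity and symmetry give
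$$\frac{N_{k+1}}{N_k}>\frac{N_{k'+1}}{N_{k'}}=\frac{N_k}{N_{k+1}} .$$
So $N_{k+1}>N_k$ in this range too. ∎

## 5. Proof of Theorem A

Two regions of a diagram are *adjacent* if they share an edge. For every orientation, $J$ is at most the diameter of this adjacency graph. Theorem A therefore follows from Theorem B and the next proposition, whose bounds give $f^5J^2\log n=O(n^{0.8})$.

**Proposition 5.** *Put $k=n^{1/100}$. For large $n$, all but a fraction $\exp(-n^c)$ of the prime alternating links with $n$ crossings have a reduced alternating diagram in which every region has at most $k^2+1$ sides and the adjacency graph of regions has diameter at most $Ckn^{1/3}$.*

### Networks

The Tait graphs of reduced prime alternating diagrams are the 2-connected planar maps. The regions of the diagram are the vertices and faces of the map. Adjacency of regions is incidence, and the number of sides of a region is its degree.

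A *network* is a rooted 2-connected planar map with at least two edges, from which the root edge has been deleted. The ends of that edge are the *poles*. By Tutte's decomposition, each network is exactly one of the following:

- a single edge;
- a series composition of at least two non-series networks;
- a parallel composition of at least two non-parallel networks;
- a rooted 3-connected map, called a *core*, whose non-root edges are replaced by networks.

Iterating gives a decomposition tree. Call a network *normal* if, at each series or parallel node, the factors that are single edges come first. Flypes bring any network to normal form. So every prime alternating link with $n$ crossings arises from a normal network with $n-1$ edges. Each network gives at most two unoriented links, which are mirror images.

We use two published results.

**(ST)** (Sundberg–Thistlethwaite [ST]; see also [ZZ].) Let $\lambda=(101+\sqrt{21001})/40$. The normal networks with $n$ edges represent the flype classes of prime alternating tangles, and their number is asymptotic to a positive constant times $\lambda^nn^{-5/2}$. The number of prime alternating links with $n$ crossings is at least $c\lambda^nn^{-7/2}$.

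**(CFGN)** (Chapuy–Fusy–Giménez–Noy [CFGN, §3].) For large $m$, a uniformly random rooted 3-connected planar map with $m$ edges has diameter greater than $m^{1/3}$ with probability at most $\exp(-m^c)$.

### Proof of Proposition 5

Choose a normal network at random, giving a network with $m$ edges probability proportional to $\lambda^{-m}$. By (ST), this is well defined and the expected number of edges is finite. Again by (ST), it suffices to bound by $\exp(-n^c)$ the probability that the network has $n-1$ edges and violates one of the two bounds.

The decomposition tree is a Galton–Watson tree with four types: arbitrary; a single edge; neither an edge nor series; neither an edge nor parallel. For each type the expected number of nodes is finite. Hence the mean offspring matrix has spectral radius less than one. Also, the probability that some node's subtree has a given property is at most $C$ times the maximum, over the types, of the probability that a whole tree of that type has it. We use this union bound in (ii)–(iv).

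**(i) Height.** As the spectral radius is less than one, the height is at least $k$ with probability at most $Ce^{-ck}$.

**(ii) Diameters of cores.** Given its number of edges, a core is uniformly distributed. A core of diameter greater than $n^{1/3}$ has more than $n^{1/3}$ edges. So by (CFGN), the probability that some core with at most $n$ edges has diameter greater than $n^{1/3}$ is at most $C\exp(-n^c)$.

**(iii) Degrees in cores.** A core with $m$ edges has probability proportional to $y^m$, where $y$ is the total weight of all normal networks. In particular, the sum of $y^m$ over all cores is finite.

Suppose the root face of a core has degree $g$. Insert a new vertex in that face, and join it to the root vertex and to at least two other vertices of the face. Root the result at the new edge pointing to the old root vertex. The result is 3-connected, and the construction is injective. Therefore
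$$\sum_{\text{cores}}y^{m}\big((1+y)^{g-1}-1-(g-1)y\big)<\infty .$$
So $g$ has an exponential tail. By duality and reversal of the root, the same holds for the degrees of both faces and both vertices incident to the root edge. By rerooting, the probability that some core with at most $n$ edges has a vertex or face of degree at least $k$ is at most $Cne^{-ck}$.

**(iv) Sides.** The four *sides* of a network are its two poles and the two faces bordering its deleted root edge. The *length* of a side is the number of edges of the network incident to it.

A side of a node is made up of sides of some of its children, one from each. So its length is the number of leaves of a Galton–Watson tree whose types are pairs (type, side). This tree has finite expected size. Its offspring numbers have exponential tails. At cores this follows from (iii). At series and parallel nodes, the weight of having $j$ single edges and $m$ other factors is $\lambda^{-j}w^m$ for a constant $w$, and $w<1$ because the total weight is finite.

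The size of such a tree has an exponential tail. Indeed, let $w_i$ be its expected size when it starts from type $i$. The variable $1+2\sum_{\text{children}}w_{\text{child}}$ has mean $2w_i-1$. So for small $\epsilon>0$,
$$\mathbb E\exp\Big(\epsilon\Big(1+2\sum w_{\text{child}}\Big)\Big)\le e^{2\epsilon w_i}.$$
Induction on the number of generations gives $\mathbb Ee^{\epsilon\cdot\text{size}}\le e^{2\epsilon w_i}$. Hence the probability that some node has a side of length at least $k$ is at most $Ce^{-ck}$.

**Conclusion.** Suppose the network has $n-1$ edges and none of these exceptional events occurs. Restore the root edge to obtain the Tait graph.

Each vertex or face of this graph is of one of three kinds. It may be a side of the whole network. It may lie between two consecutive factors of a series or parallel node. Or it may be a vertex or face of a core. In each case its degree is at most $k^2+1$.

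The two poles of any node lie on a common face of the Tait graph. The same is true of the poles and junction vertices of a series node. So, in the adjacency graph of regions, each vertex introduced at a node is within distance $2n^{1/3}$ of a pole of that node. Since the height is less than $k$, the diameter is at most $Ckn^{1/3}$. ∎

## 6. Alternating 3-braids

### Characters

For a Laurent polynomial $u(x)$ put
$$\bar u(x)=u(x^{-1}),\qquad\partial u=\frac{u-\bar u}{x-x^{-1}},\qquad[m]=\partial(x^m).$$
The operator $\partial$ is linear over symmetric Laurent polynomials. Checking on monomials gives
$$u=\partial(xu)-x^{-1}\partial u=x\,\partial u-\partial(x^{-1}u).\tag{5}$$

A *character* is a finite sum $\sum_{m\ge1}g_m[m]$ with nonnegative integer coefficients. Its *support* is $\{m:g_m>0\}$, and its *top* is the largest element of the support. An *interval* is a nonempty set of the form $\{a,a+2,\dots,b\}$. A character is *gapless* if its support is an interval. For example, $[a][b]$ is gapless with top $a+b-1$.

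For a connected alternating diagram $D$, set $a_{-1}=0$ and
$$F_D=\sum_ka_kx^{2k-d}=\sum_{0\le k\le d/2}(a_k-a_{k-1})[d+1-2k].$$
Fox's conjecture says exactly that $F_D$ is a gapless character. The Hirasawa–Murasugi inequality then says that its support has an element at most $|\operatorname{sig}L|+1$.

We use the following evident rule.

$(\ast)$ *A sum of gapless characters whose set of tops is an interval is gapless.*

In particular, a product of gapless characters is gapless.

**Lemma 6.** *Suppose $\partial(x^mu)$ is a character for all $m\ge0$. Then $u=S+p$, where $S$ is a character and $p=\sum_{j\ge1}p_jx^j$ with nonnegative integers $p_j$. If moreover $\partial(xu)$ is gapless, then $\partial(x^mu)$ is gapless for all $m\ge1$.*

*Proof.* Write $u=\sum u_jx^j$, and let $p_j=u_j-u_{-j}$, the multiplicity of $[j]$ in $\partial u$. Then $S=u-p$ is symmetric. The multiplicity of $[m]$ in $S$ is $u_{1-m}-u_{-1-m}$. This equals the multiplicity of $[1]$ in $\partial(x^mu)$, so $S$ is a character.

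For $m\geq 1$ we have $\partial(x^mu)=[m]S+\sum_jp_j[j+m]$. This is a sum of gapless characters $[m][b]$ and $[j+m]$. Their tops form the support of $\partial(xu)$ shifted by $m-1$, so $(\ast)$ applies. ∎

### Words in two matrices

Put
$$R=\begin{pmatrix}x&1\\0&x^{-1}\end{pmatrix},\qquad L=\begin{pmatrix}x&0\\1&x^{-1}\end{pmatrix},\qquad\kappa=x^2-1+x^{-2}.$$
At $t=-x^2$, the reduced Burau matrices of $\sigma_1$ and $\sigma_2^{-1}$ are simultaneously conjugate to $xR$ and $x^{-1}L$. We identify an alternating 3-braid with a word $\beta$ in $R$ and $L$. Let $e$ be the number of $R$'s minus the number of $L$'s. By Burau's formula, the symmetrized Alexander polynomial of the closure is, up to sign,
$$F(\beta)=\frac{\operatorname{tr}\beta-x^e-x^{-e}}{\kappa}.$$
It is zero if $\beta$ does not contain both letters.

The trace of any word is a polynomial in $\operatorname{tr}R$, $\operatorname{tr}L$ and $\operatorname{tr}RL$, so it is symmetric in $x\leftrightarrow x^{-1}$. Also
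$$(R-x^{-1})(L-x^{-1})=\begin{pmatrix}\kappa&0\\0&0\end{pmatrix}.$$
Multiply this by $x\beta$, take the trace, and apply $\partial$. We get $\operatorname{tr}(RL\beta)-\operatorname{tr}\beta=\kappa\,\partial(x\beta_{11})$, that is,
$$F(RL\beta)=F(\beta)+\partial(x\beta_{11}).\tag{6}$$

Define
$$\Phi(\beta)=x\beta_{11}+\beta_{12}+\beta_{21}+x^{-1}\beta_{22}.$$
Part (a) of the next lemma is a form of the interlacing theorem for fence posets of Kantarcı Oğuz and Ravichandran [OR], whose method we follow.

**Lemma 7.** *Let $\beta$ be a word of length $N\ge0$.*

*(a) For one choice of sign, $\Phi(\beta)=S+x^{\pm1}S'$ with characters $S,S'$.*

*(b) For $m\ge1$, $\partial(x^m\beta_{11})$ is a character with top $N+m$. It is gapless for $m\ge2$.*

*Proof.* Let $\beta^*$ be obtained by exchanging $R$ and $L$, so that $\beta^*_{11}=\overline{\beta_{22}}$. Direct multiplication gives
$$\operatorname{tr}(R\beta L)=x\Phi+x^{-2}\beta_{22},\quad\operatorname{tr}(L\beta R)=x^{-1}\Phi+x^2\beta_{11},\quad\operatorname{tr}(R\beta)=\Phi-\beta_{12}.$$
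Since traces are symmetric,
$$P_+:=\partial(x\Phi)=\partial(x^2\beta^*_{11}),\quad P_-:=-\partial(x^{-1}\Phi)=\partial(x^2\beta_{11}),\quad\partial\Phi=\partial\beta_{12}.\tag{7}$$
We use induction on $N$, proving (b) first.

*Proof of (b).* The exponents in $\beta_{11}$ lie in $[-N,N]$, and $x^N$ has coefficient one. This determines the top. If $\beta=L^bR^a$, then $\beta_{11}=x^N$ and (b) is clear.

Otherwise $\beta=L^bR\gamma LR^a$ with $a,b\geq0$, and $\beta_{11}=x^{a+b+1}\Phi(\gamma)$. Let $\Phi$ and $P_\pm$ now refer to $\gamma$. By (a) for $\gamma$, $\partial(x^j\Phi)$ is a character for $j\ge1$. It remains to show that it is gapless for $j\ge3$. By (7) and induction, $P_+$ and $P_-$ are gapless with the same top, which is at least $2$.

If $\Phi=S+xS'$, apply Lemma 6 to $u=\Phi$.

If $\Phi=S+x^{-1}S'$, then
$$P_+=S,\qquad P_-=S+[2]S',\qquad\partial(x^3\Phi)=[3]S+[2]S' .$$
Since $S$ is gapless with top at least $2$, the support of $[3]S$ contains that of $S$. So the support of $\partial(x^3\Phi)$ is the union of the supports of $[3]P_+$ and $P_-$. These are overlapping intervals. Now apply Lemma 6 to $u=x^2\Phi$.

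*Proof of (a).* Let $\Phi$ and $P_\pm$ refer to $\beta$ again. By (5),
$$\Phi=P_+-x^{-1}\partial\Phi=P_-+x\,\partial\Phi ,$$
and $P_\pm$ are characters by (b). So by (7), it suffices to show that $\partial\beta_{12}$ or its negative is a character.

If $\beta$ contains at most one $R$, then $\beta_{12}$ is zero or a monomial, and this is clear. Otherwise $\beta=L^aR\gamma RL^b$ and $\beta_{12}=x^{a-b}\Phi(\gamma)$. By induction, $\beta_{12}=x^jS+x^{j+1}S'$ for an integer $j$ and characters $S,S'$. Then $\partial\beta_{12}=[j]S+[j+1]S'$. This is a character if $j\ge0$, and the negative of one if $j<0$. ∎

### Proof of Theorem C

A word containing both letters is a cyclic rotation of a word $RL\beta$. So (6) and Lemma 7 show, by induction, that $F$ is always a character. Let $N$ be the length of $\beta$. Then $F(RL\beta)$ has top $N+1$, and $F(\beta)$ is zero or has top $N-1$.

Suppose the cyclic word has two equal adjacent letters. Then we can choose the rotation so that $\beta=\beta'R$ or $\beta=L\beta'$. In both cases $\beta_{11}=x\beta'_{11}$. So $\partial(x\beta_{11})=\partial(x^2\beta'_{11})$ is gapless. By (6), induction and $(\ast)$, $F(RL\beta)$ is gapless.

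Otherwise the word is $(RL)^m$. Iterating (6) writes $F$ as a sum of characters with tops $1,3,\dots,2m-1$, so $F$ is again gapless.

Finally, when (6) is iterated as far as possible, the last word $\beta$ is $R^{|e|}$ or $L^{|e|}$. It contributes $[\,|e|+1\,]$. The signature of a non-split closed alternating 3-braid has absolute value $|e|$ (see [Er]). This proves the Hirasawa–Murasugi inequality. ∎

## 7. Proof of Theorem D

We use three standard facts about a connected alternating diagram $D$.

- The Conway polynomial $\nabla_D(z)$ at $z=i(x+x^{-1})$ equals $F_D$ times a fourth root of unity.
- $F_D(1)$ is the number of spanning trees of the Tait graph.
- $d$ equals the number of crossings, minus the number of Seifert circles, plus one.

We use induction on the number of edges of $G$. If $G$ has at most one edge, or is 2-connected with at most three edges, the twistings are $(2,m)$ torus links and $F=[m]$. If $G$ is separable, $D$ is a connected sum of smaller diagrams, and $F$ is multiplicative. If $G$ is simple and 3-connected, $D$ is stable by hypothesis.

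In the remaining case, a circle meeting $D$ in four points divides it into two tangles with at least two crossings each. Either tangle can be closed without crossings in two ways, or closed alternatingly with one extra crossing. The Tait graphs of these closures are connected proper minors of $G$. By induction, the closures are stable for any orientation.

Take a twisting of $D$. Call it $D$ again, and call its two tangles $T_1,T_2$.

**Case 1: the four ends are oriented alternately in and out.** Let $U_j,V_j$ be the polynomials $F$ of the two crossingless closures of $T_j$, labelled compatibly. Conway's tangle-sum formula for $\nabla$ gives
$$F_D=U_1V_2+V_1U_2,$$
up to a fourth root of unity on each term. The same formula without roots of unity holds for the numbers of spanning trees. Evaluating at $x=1$ shows that both roots of unity equal $1$.

The two closures of $T_j$ have numbers of Seifert circles differing by one. So the tops of the two gapless products differ by $0$ or $2$, and $(\ast)$ applies.

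**Case 2: the ends are oriented in, in, out, out.** Then $D$ is the braid-like closure of $T_1T_2$. After mirroring if necessary, the closures of $T_j\sigma^m$ are alternating for all $m\ge0$, where $\sigma$ is the positive crossing. Their polynomials $F$ are gapless by induction.

Modulo the Conway skein relation, tangles with these ends form the algebra $\mathbb Z[z][\sigma]/(\sigma^2-z\sigma-1)$. Define a homomorphism $u$ on it by $z\mapsto i(x+x^{-1})$ and $\sigma\mapsto ix$. The closure of $T$ has Conway polynomial $-i\,\partial u(T)$, as one checks for $T=1$ and $T=\sigma$.

At $x=1$, the value of $\partial(x^mu(T_j))$ is an affine function of $m$. Its absolute value is a number of spanning trees, which has the form $A+mB$ with $A,B>0$. So its argument does not depend on $m\geq0$. We may therefore multiply $u(T_j)$ by a fourth root of unity to obtain $u_j$ such that $\partial(x^mu_j)$ is the polynomial $F$ of the closure of $T_j\sigma^m$, for all $m\ge0$.

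Write $u_j=S_j+p_j$ as in Lemma 6. Then
$$\partial(u_1u_2)=S_1\,\partial p_2+S_2\,\partial p_1+\partial(p_1p_2).\tag{8}$$
This is a character, and it is a root of unity times $F_D$. So it equals $F_D$.

Let $I_j$ and $I_j'$ be the supports of $\partial u_j$ and $\partial(xu_j)$. Both are intervals, and $I_j'=\operatorname{supp}S_j\cup(I_j+1)$. Expanding (8) gives a sum of gapless characters of the forms $[a][b]$ and $[a+b]$. Their set of tops is
$$(I_1'+I_2-1)\cup(I_1+I_2'-1).$$
This is a union of two intervals that both contain $I_1+I_2$, so it is an interval. By $(\ast)$, $F_D$ is gapless. This completes the induction.

**Wheels.** The wheel with $m$ spokes is the Tait graph of the closure of $(\sigma_1\sigma_2^{-1})^m$. For $m=4,5$ this closure is a knot, so its orientation is unique up to reversal. For $m=3$ its projection consists of the three coordinate great circles of the sphere. The coordinate reflections, together with global reversal, act transitively on the eight orientations.

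So for $m\le5$, every orientation gives a closed alternating 3-braid, and so does every twisting. These diagrams are stable by Theorem C. ∎

## References

[AJK] S. Azarpendar, A. Juhász, T. Kálmán, *On Fox's trapezoidal conjecture*, arXiv:2406.08662.

[Bo] J. Boninger, *An Alexander polynomial refinement for alternating links, with trapezoidal properties*, arXiv:2608.28484.

[BS1] V. Bazier-Matte, R. Schiffler, *Knot theory and cluster algebras*, Adv. Math. 408 (2022).

[BS2] V. Bazier-Matte, R. Schiffler, *Knot theory and cluster algebras II: The knot cluster*, arXiv:2405.16592.

[CFGN] G. Chapuy, É. Fusy, O. Giménez, M. Noy, *On the diameter of random planar graphs*, Combin. Probab. Comput. 24 (2015); arXiv:1203.3079.

[Cr] R. Crowell, *Genus of alternating link types*, Ann. of Math. 69 (1959), 258–275.

[Er] D. Erle, *Calculation of the signature of a 3-braid link*, Kobe J. Math. 16 (1999).

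[Fo] R. H. Fox, *Some problems in knot theory*, in Topology of 3-Manifolds and Related Topics, Prentice-Hall, 1962.

[GY] Y. Gao, T. Yuan, *Trapezoidality of flat arrangement polynomials*, arXiv:2608.21855; *Log-concavity of flat arrangement polynomials*, arXiv:2609.33651.

[HM] M. Hirasawa, K. Murasugi, *Various stabilities of the Alexander polynomials of knots and links*, preprint, 2013.

[HMV] E. Hafner, K. Mészáros, A. Vidinas, *Log-concavity of the Alexander polynomial*, Int. Math. Res. Not. (2024).

[MS] M. Michelen, J. Sahasrabudhe, *Central limit theorems and the geometry of polynomials*, arXiv:1908.09020.

[MSV] K. Mészáros, M. Sherman-Bennett, A. Vidinas, *A dimer view on Fox's trapezoidal conjecture*, arXiv:2512.02314.

[OR] E. Kantarcı Oğuz, M. Ravichandran, *Rank polynomials of fence posets are unimodal*, Discrete Math. 346 (2023).

[Sa] S. Saurabh, *Fox's trapezoidal conjecture for four-strand Turk's head knots and links*, arXiv:2606.15256.

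[ST] C. Sundberg, M. Thistlethwaite, *The rate of growth of the number of prime alternating links and tangles*, Pacific J. Math. 182 (1998), 329–358.

[SW] R. Schiffler, D. Whiting, *Tilting modules arising from knot invariants*, arXiv preprint, January 2020.

[ZZ] P. Zinn-Justin, J.-B. Zuber, *Matrix integrals and the counting of tangles and links*, arXiv:math-ph/9904019.
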